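\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hC}{\widehat{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\Ind}{Ind}

\title{Volume function and Mahler measure: a proof by counting rays}
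\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guilloux and March\'e proved that the volume function of an exact polynomial has
all its local extrema on the unit torus, expressed the Mahler measure through
its values there, and deduced that $2\pi$ times the Mahler measure is at least
its amplitude. We give short proofs of the three statements, with no genericity
assumption. The first two come from a sign rule along the zero set of a
harmonic function. The third holds because every regular level curve of the
volume turns around the origin in the plane of the amoeba.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P\in\C[X^{\pm1},Y^{\pm1}]$ be irreducible and let $C$ be the smooth part of
its zero set in $(\C^*)^2$. One calls $P$ \emph{exact} when the form
\[\eta=\log|y|\,d\arg x-\log|x|\,d\arg y\]
has a primitive $V$ on $C$, and one calls $V$ a \emph{volume function}. The name
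comes from the $A$-polynomials of $3$-manifolds, which are exact
\cite{CCGLS94}. The function $V$ extends continuously to the smooth projective
model $\hC$ of $C$. A point of $\hC$ is \emph{toric} if $|x|=|y|=1$ there. This
note gives a simpler proof of the main theorem of Guilloux and March\'e
\cite{GM}, and of the formula and the inequality which accompany it. Here is the
first statement (Theorem~\ref{extrema}).

\begin{theorem*}
If $V$ is not constant, every local extremum of $V$ on $\hC$ is a toric point.
\end{theorem*}

The original proof expands $V$ in Puiseux coordinates and goes through the
possible leading terms, separately at ideal and at finite points. We do not
expand $V$. We use the invariance of $\eta$ under \emph{real} unimodular changes
of $(\log x,\log y)$. After such a change, any non-toric point, finite or ideal,
is the centre of a star of rays along which $V$ alternately increases and
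decreases.

The second statement concerns the logarithmic Mahler measure $m(P)$, that is,
the mean of $\log|P|$ over the torus $S^1\times S^1$. Smyth computed it for
$X+Y-1$ \cite{Smyth}. By Jensen's formula it is given by an integral of $\eta$
\cite{Deninger,RV}, and Boyd and Rodriguez-Villegas \cite[\S2]{BRV} deduced
that for exact $P$ it is given by a signed sum of values of $V$ at toric points.
Guilloux and March\'e determined the coefficient of each point, which they call
its index. Their formula reads as follows (Theorem~\ref{formula}), where $c(P)$
is the common modulus of the coefficients of $P$ at the vertices of its Newton
polygon.

\begin{theorem*}
For every irreducible exact polynomial,
\[2\pi m(P)=2\pi\log c(P)+\sum_{z\ \mathrm{toric}}\Ind(z)\,V(z).\]
In particular, if $c(P)=1$ and the curve is transverse to the torus, $2\pi m(P)$
is the sum of the local maxima of $V$ minus the sum of its local minima.
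\end{theorem*}

In \cite{GM} one first puts the set $\{|x|=1,\ |y|>1\}$ in general position,
then treats the points where the curve is transverse to the torus, and finally
studies curves of maximal contact with the torus to handle the other points. We
work with the whole graph $\{|x|=1\}$, in whatever position it is. The Mahler
measure is then given by the total variation of $V$ on this graph, and
$2\Ind(z)$ is the number of edges going down from $z$ minus the number going up.
All points are treated at once.

The last statement is the following (Theorem~\ref{inequality}).

\begin{theorem*}
If $P$ is irreducible and exact with $c(P)=1$, then
\[2\pi m(P)\ge\max V-\min V.\]
\end{theorem*}

Guilloux and March\'e derive it from the formula, by comparing the preimages of
almost all rational half-lines of the amoeba plane and using a density argument.
We need neither of the two previous theorems: we show directly that every
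regular level curve of $V$ meets $\{|x|=1\}$ at least twice.

Our starting point is taken from \cite{GM}. The authors observe at the end of
their Section~2 that gradient lines of $V$ project to half-lines of the amoeba,
and identity \eqref{turn} below is their formula for $\star\eta$. They also use
the monotonicity of $V$ along their integration path. The facts about ideal
points and vertex coefficients in Section~\ref{s:exact} are known
\cite{RV,BRV,GM}, and we reprove them. What is new, to our knowledge, is the
uniform argument at non-toric points, the index as a count of edges, and the use
of level curves. Beyond elementary facts on Riemann surfaces, the proofs use
only Jensen's formula and Sard's theorem.

Section~\ref{s:index} checks that our index is the one defined in \cite{GM}.
Nothing before it depends on this comparison. References to \cite{GM} follow
the arXiv version.

\section{Exact polynomials and logarithmic pairs}\label{s:exact}

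Fix an irreducible exact polynomial $P$ and a volume function $V$. We view $x$
and $y$ as meromorphic functions on the compact connected Riemann surface $\hC$.
Their zeros and poles are the \emph{ideal} points, and the other points are
\emph{finite}. The form $\eta$ is smooth and closed near each finite point, so
$V$ extends smoothly to these points. We put
\[u=\log|x|,\qquad v=\log|y|,\qquad \mu=(u,v).\]
The toric points are the zeros of $\mu$. The monomial action of $\SL_2(\Z)$ on
$(\C^*)^2$ preserves $\eta$, the torus and the Mahler measure.

\begin{remark}[Two reductions]
If the Newton polygon is a segment, then $P=X-x_0$ up to a unit and a monomial
transformation. Exactness means $|x_0|=1$, so $V$ is constant and
$m(P)=\log c(P)$. The formula, with all indices zero, and the inequality are
then trivial. \emph{We assume from now on that the polygon has non-empty
interior.} Thus no monomial $x^ay^b$ with $(a,b)\neq(0,0)$ is constant on $\hC$.

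The formula for a reducible polynomial follows by summing over the irreducible
factors, with multiplicities, because $m$ and $\log c$ are additive.
\end{remark}

\begin{definition}
A \emph{logarithmic pair} $(f,g)$ is obtained from local branches of
$(\log x,\log y)$ by applying a matrix $A\in\SL_2(\R)$ and adding purely
imaginary constants.
\end{definition}

As $\eta$ is a determinant, every logarithmic pair satisfies
\begin{equation}\label{dV}
dV=\re g\;d\im f-\re f\;d\im g.
\end{equation}
Moreover $f$ is never constant. Otherwise $\alpha\,dx/x+\beta\,dy/y=0$ on $\hC$
for some real $(\alpha,\beta)\ne(0,0)$. The residue at an ideal point shows that
$[\alpha:\beta]$ is rational, so a non-trivial monomial would be constant.

\begin{lemma}\label{pair}
Let $z\in\hC$ be a non-toric point. There is a logarithmic pair such that $f$ is
holomorphic at $z$, $f(z)=0$, and $\re g>0$ on a punctured neighbourhood of $z$.
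If $z$ is ideal, $V$ extends continuously to $z$.
\end{lemma}

\begin{proof}
If $z$ is finite, choose $A$ sending $\mu(z)$ to $(0,1)$, and subtract from $f$
the imaginary number $f(z)$.

If $z$ is ideal, let $p,q$ be the orders of $x,y$ at $z$ and choose $A$ sending
$(p,q)$ to $(0,-1)$. Then $f$ is holomorphic at $z$ and $t=e^{-g}$ is a local
coordinate centred at $z$. In particular $\re g\to+\infty$. Equation \eqref{dV}
becomes
\[dV=\re f\;d\arg t-\log|t|\;d\im f.\]
Integrating over a circle $|t|=r$ gives $0=2\pi\re f(z)$, so we can again
arrange $f(z)=0$. Then $|dV|=O(\log(1/|t|))\,|dt|$, hence $V$ has a limit at
$z$.
\end{proof}

After multiplying by a power of $Y$, write $P=\sum_{j=0}^da_j(X)Y^j$ with
$d\ge1$ and $a_0a_d\neq0$. The next lemma only serves to identify the constant
term in the formula.

\begin{lemma}\label{corner}
The coefficients of $P$ at the vertices of its Newton polygon have the same
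modulus $c(P)$, and $m(a_0)=m(a_d)=\log c(P)$.
\end{lemma}

\begin{proof}
Let $x_0\in\C^*$ be a root of $a_d$. Then $y$ has a pole at some point $z$ with
$x(z)=x_0$. Indeed, otherwise the roots of $P(\xi,\cdot)$, and with them all the
ratios $a_j(\xi)/a_d(\xi)$, stay bounded as $\xi\to x_0$, and $X-x_0$ divides
$P$. At $z$ we have $p=0$ in the previous proof, so $\re f$ is a non-zero
multiple of $u$, and $f(z)=0$ gives $|x_0|=1$.

Hence the two extreme coefficients of $a_d$ have modulus $e^{m(a_d)}$. A
monomial transformation brings any given side of the polygon to the top, so the
coefficients at adjacent vertices have equal moduli. For $a_0$, consider
$P(X^{-1},Y^{-1})$.
\end{proof}

\section{Local extrema of the volume}

\subsection{The sign rule}

Let $(f,g)$ be a logarithmic pair such that $f$ is holomorphic at $z$ and
$f(z)=0$. Choose a coordinate $w$ centred at $z$ with $f=iw^k$. Near $z$, the
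set $\re f=0$ consists of the $2k$ rays
\[R_j=\{w=\rho e^{i\pi j/k},\ \rho>0\},\qquad 0\le j<2k.\]
On $R_j$ we have $\im f=(-1)^j\rho^k$, so \eqref{dV} gives
\begin{equation}\label{sign}
dV=(-1)^j\,\re g\;d(\rho^k)\qquad\text{along }R_j.
\end{equation}

\begin{theorem}\label{extrema}
Every local extremum of $V$ on $\hC$ is a toric point.
\end{theorem}

\begin{proof}
At a non-toric point $z$, take the pair of Lemma~\ref{pair}. As $\re g>0$,
equation \eqref{sign} shows that, starting from $z$, the function $V$ is
strictly increasing along $R_0$ and strictly decreasing along $R_1$.
\end{proof}

\subsection{Which toric points are extrema}

The following complement, also due to Guilloux and March\'e, is needed only to
evaluate the index in the transverse case. Let
\[\gamma=\frac{x\partial_xP}{y\partial_yP}=-\frac{dy/y}{dx/x}:\hC\to\P^1(\C)\]
be the logarithmic Gauss map. At a finite point $z$, let $k(z)$ be the smaller
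of the orders of $x-x(z)$ and $y-y(z)$. It is the order of $x-x(z)$ whenever
$\gamma(z)\ne\infty$.

\begin{proposition}\label{toric}
A toric point $z$ is a strict local maximum of $V$ if $\im\gamma(z)<0$, a strict
local minimum if $\im\gamma(z)>0$, and not a local extremum if
$\gamma(z)\in\P^1(\R)$.
\end{proposition}

\begin{proof}
The transformation $(x,y)\mapsto(y,x^{-1})$ turns $\gamma$ into $-1/\gamma$, so
we may assume $\gamma(z)\neq\infty$. Take $f=\log(x/x(z))=iw^k$ and
$g=\log(y/y(z))=-\gamma(z)f+O(w^{k+1})$. Integrating \eqref{dV} gives
\[V-V(z)=\im\int_0^wg\,df-\re f\,\im g
=\tfrac12\im\gamma(z)\,|w|^{2k}+O(|w|^{2k+1}),\]
which settles the non-real case.

If $\gamma(z)$ is real, both terms of the middle expression have mean zero on
each circle $|w|=\rho$. The first is harmonic and vanishes at $0$. In the
second, by orthogonality, only the term $-\gamma(z)f$ of $g$ can contribute, and
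$\re f\,\im f$ has mean zero. An extremum at $z$ would therefore make $V$
constant near $z$. This contradicts Theorem~\ref{extrema}, since non-toric
points are dense.
\end{proof}

\section{The Mahler measure}

We now study $V$ on the compact set
\[G=\{z\in\hC,\ |x(z)|=1\},\]
along which $dV=v\,d\arg x$. We show that $m(P)$ is given by the total variation
of $V$ on $G$. Computing this variation edge by edge gives the formula, and
computing it level by level gives the inequality.

\subsection{The Mahler measure as a total variation}

At a point $z\in G$, take the pair $(\log(x/x(z)),\log y)$. Near $z$, the set
$G$ is the union of $z$ and the rays $R_j$, and \eqref{sign} holds with
$\re g=v$. Along a ray, either $v$ is analytic at $\rho=0$ or it tends to
$\pm\infty$. After shortening the ray, $v$ is thus identically zero on it or
nowhere zero on it. So, starting from $z$, the function $V$ is constant,
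strictly increasing or strictly decreasing along the ray. We call the ray
\emph{flat}, \emph{ascending} or \emph{descending} accordingly.

Cover $G$ by finitely many of these stars and take their centres and tips as
vertices. This makes $G$ a finite graph, with $V$ constant or strictly monotone
on each edge.

\begin{proposition}\label{variation}
We have $\displaystyle\int_G|dV|=4\pi\big(m(P)-\log c(P)\big)$.
\end{proposition}

\begin{proof}
For all but finitely many $\xi\in S^1$, the fibre $x=\xi$ consists of $d$
points, at which $y$ takes as values the roots $y_1,\dots,y_d$ of
$P(\xi,\cdot)$. Jensen's formula, applied in $Y$ and in $Y^{-1}$, gives
\[m(P(\xi,\cdot))=\log|a_d(\xi)|+\sum_i\log^+|y_i|
=\log|a_0(\xi)|+\sum_i\log^+|y_i^{-1}|.\]
Add the two expressions and integrate with respect to $\arg\xi$:
\[4\pi m(P)=2\pi\big(m(a_d)+m(a_0)\big)+\int_G|v|\,|d\arg x|.\]
The last integral is $\int_G|dV|$, and Lemma~\ref{corner} concludes.
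\end{proof}

\subsection{The formula}

\begin{definition}\label{index}
The \emph{index} of a point $z\in G$ is
\[\Ind(z)=\tfrac12\big(\card\{\text{descending rays at }z\}
-\card\{\text{ascending rays at }z\}\big).\]
\end{definition}

The index vanishes in the interior of the edges, so it is non-zero at only
finitely many points.

\begin{theorem}\label{formula}
We have
\[2\pi m(P)=2\pi\log c(P)+\sum_{z\ \mathrm{toric}}\Ind(z)\,V(z).\]
\end{theorem}

\begin{proof}
Each non-flat edge contributes to $\int_G|dV|$ the value of $V$ at its upper end
minus the value at its lower end. Collecting terms at each vertex, we get
$\int_G|dV|=2\sum_{z\in G}\Ind(z)V(z)$. If $z\in G$ is not toric, $v$ is
non-zero and of constant sign near $z$. By \eqref{sign} the $2k$ rays are then
alternately ascending and descending, so $\Ind(z)=0$. It remains to apply
Proposition~\ref{variation}.
\end{proof}

\begin{corollary}\label{regular}
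If $z$ is toric and $\gamma(z)\notin\P^1(\R)$, then
$\Ind(z)=-k(z)\operatorname{sign}\im\gamma(z)$. If $c(P)=1$ and the curve is
transverse to the torus, then
\[2\pi m(P)=\sum_iV(M_i)-\sum_jV(m_j),\]
where the $M_i$ are the local maxima of $V$ and the $m_j$ its local minima.
\end{corollary}

\begin{proof}
There are $2k(z)$ rays at $z$. By Proposition~\ref{toric}, they all descend if
$\im\gamma(z)<0$ and all ascend if $\im\gamma(z)>0$. Transversality means that
$d\mu=\re(dx/x,dy/y)$ is invertible at every toric point, that is, $k(z)=1$ and
$\gamma(z)\notin\P^1(\R)$. The toric points are then local maxima of index $1$
or local minima of index $-1$. By Theorem~\ref{extrema} there are no other local
extrema.
\end{proof}

\begin{example}
For $P=X+Y-1$ one has $V=-D(x)$, where $D$ is the Bloch--Wigner dilogarithm. The
graph $G$ is a circle, on which $V$ has one maximum and one minimum, at
$x=e^{\mp i\pi/3}$. We recover Smyth's value $\pi m(P)=D(e^{i\pi/3})$.
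\end{example}

\subsection{The inequality}

\begin{theorem}\label{inequality}
We have $2\pi\big(m(P)-\log c(P)\big)\ge\max V-\min V$.
\end{theorem}

\begin{proof}
By Sard's theorem, almost every $s\in(\min V,\max V)$ is a regular value of $V$
which is not taken at an ideal point. For such an $s$, the level $V^{-1}(s)$ is
a compact smooth curve, and it is non-empty because $\hC$ is connected. Let $L$
be one of its components, a circle. As $dV$ vanishes at toric points, $\mu$ does
not vanish on $L$.

Let $\tau$ be a non-zero vector tangent to $L$. The Cauchy--Riemann equations
give $d\arg x(i\tau)=du(\tau)$ and $d\arg y(i\tau)=dv(\tau)$. Hence, writing
$\arg\mu$ for the argument of $u+iv$,
\begin{equation}\label{turn}
dV(i\tau)=v\,du(\tau)-u\,dv(\tau)=-|\mu|^2\,d\arg\mu(\tau).
\end{equation}
The left-hand side is non-zero, since $dV\neq0$ and $dV(\tau)=0$. So $\arg\mu$
is strictly monotone along the circle $L$. The loop $\mu(L)$ therefore makes at
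least one full turn around the origin, and crosses both halves of the axis
$u=0$. In other words, $L$ meets $G$ at least twice. Since $V$ is monotone on
each edge of $G$,
\[\int_G|dV|=\int_\R\card\big(G\cap V^{-1}(s)\big)\,ds\ge2(\max V-\min V),\]
and we conclude by Proposition~\ref{variation}.
\end{proof}

\begin{remark}
The proof gives an identity. Let $N(s)$ be the total number of turns made by
$\mu$ along the components of $V^{-1}(s)$, each counted positively. Then
\[2\pi\big(m(P)-\log c(P)\big)=\int_{\min V}^{\max V}N(s)\,ds.\]
Equality holds in Theorem~\ref{inequality} exactly when almost every level is a
single circle along which $\mu$ turns once.
\end{remark}

\section{Comparison with the original index}\label{s:index}

We recall the definition given in \cite[\S3.3]{GM} for a toric point $z$. If
$\gamma(z)$ is not real, the index is the number found in
Corollary~\ref{regular}. Suppose that $\gamma(z)\in\P^1(\R)$. The \emph{order}
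of a real line in $T_z\hC$ is the supremum of the integers $l$ such that
$\mu(\alpha_s)=O(s^l)$ for some smooth curve $\alpha$ with $\alpha_0=z$ and
$\alpha'_0$ spanning that line. For each line of order greater than $k(z)$, one
takes a curve realising the order. One counts $+1$ if $V$ has a strict local
maximum at $z$ along this curve, $-1$ if it has a strict local minimum, and $0$
otherwise. The index is the sum of these numbers.

A monomial transformation changes $\mu$ by a linear isomorphism and preserves
$V$, so it preserves this sum. The next lemma shows that it also preserves our
index.

\begin{lemma}\label{winding}
Let $z$ be toric. The map $[u:v]$ extends smoothly to a map from a punctured
disc around $z$ to $\P^1(\R)$. With the counterclockwise orientations, its
degree along a small loop around $z$ is $-2\Ind(z)$. In particular $\Ind(z)$ is
invariant under monomial transformations.
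\end{lemma}

\begin{proof}
Write $x=x(z)e^{iw^k}$ and $w=\rho e^{i\phi}$, so that $u=-\rho^k\sin k\phi$.
This function vanishes only on the rays, and to first order. On a flat ray $v$
vanishes too, so $v/u$ extends smoothly across it. On the other rays $v\ne0$.
Thus $[u:v]$ is smooth, and equals $[0:1]$ exactly on the non-flat rays. Where a
circle $|w|=\rho$ crosses such a ray $R_j$, we have
\[\partial_\phi\arg\mu=-\partial_\phi u/v=(-1)^jk\rho^k/v.\]
By \eqref{sign}, this is positive if $R_j$ ascends and negative if it descends,
which gives the degree. Finally, $\SL_2(\Z)$ preserves the orientation of
$\P^1(\R)$.
\end{proof}

\begin{proposition}
At every toric point, the index of Definition~\ref{index} equals that of
Guilloux and March\'e.
\end{proposition}

\begin{proof}
By Corollary~\ref{regular} and Lemma~\ref{winding}, we may assume that
$\gamma(z)$ is real and finite. Then $x=x(z)e^{iw^k}$ with $k=k(z)$, and
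\[u=-\im w^k,\qquad v=-\gamma(z)u+O(|w|^{k+1}).\]
The lines of order greater than $k$ are therefore the $k$ lines on which
$\im w^k=0$, and these make up $G$ near $z$.

Let $\Lambda$ be one of them. We claim that $\Lambda$ itself realises its order.
Let $\alpha$ be a curve as above, tangent to $\Lambda$, with
$\mu(\alpha_s)=O(s^l)$. Let $\beta_s$ be the orthogonal projection of $\alpha_s$
to $\Lambda$ in the coordinate $w$. For small $s$ we have
$|u(\alpha_s)|\ge|\alpha_s|^{k-1}|\alpha_s-\beta_s|$, because
$|\sin k\psi|\ge|\sin\psi|$ for small $\psi$. Since $d\mu=O(|w|^{k-1})$, it
follows that $\mu(\beta_s)-\mu(\alpha_s)=O(|u(\alpha_s)|)$. Hence
$\mu(\beta_s)=O(s^l)$, which proves the claim.

As $v$ is analytic on $\Lambda$, the two rays forming $\Lambda$ are both flat or
both non-flat. Their joint contribution to $\Ind(z)$ is thus $+1$ if
$V|_\Lambda$ has a strict local maximum at $z$, $-1$ if it has a strict local
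minimum, and $0$ otherwise. Summing over the $k$ lines gives the result.
\end{proof}

\end{document}
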